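\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\Om}{\Omega_{\mathrm{symp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}

\title{Almost-sure quenched KAM tori for white-noise NLS\\
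without a Birkhoff normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a Brownian motion in the variable $x\in(0,\pi)$.  Dong, Jian, and
Yuan proved that, for almost every path, the Dirichlet problem for
\[
 iu_t=-u_{xx}+\rho\dot B_x\,u+\kappa|u|^2u
\]
has linearly stable invariant tori on every finite set of $b$ modes, for all
actions in $[\nu,2\nu]^b$ outside a set of relative measure $O(\nu^\beta)$,
$\beta<1/3$.  We give a short proof, which works for every $\beta<1$.  We
freeze the actions and apply P\"oschel's KAM theorem with $b$ polynomial shifts
of the potential as parameters.  Tonelli's theorem and the Cameron--Martin
theorem then turn the estimate for the excluded shifts into an almost-sure
estimate for the excluded actions, at all scales at once.  The proof uses no
Birkhoff normal form, no twist condition, no analytic function theory on Wiener
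space, and no stochastic spectral asymptotics.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the Dirichlet problem
\begin{equation}\label{eq:NLS}
 iu_t=A_\omega u+\kappa|u|^2u,
 \qquad
 A_\omega=-\partial_x^2+\rho\dot B_x(\omega),
 \qquad 0<x<\pi .
\end{equation}
The constants $\rho$ and $\kappa$ are real and nonzero, and $\dot B_x$ is the
distributional derivative of a standard Brownian motion defined on
$(\Omega,\mathcal F,\mathbb P)$.  The noise does not depend on time, so each
realization gives an autonomous Hamiltonian equation.  The operator $A_\omega$
was studied by Fukushima and Nakao~\cite{FN}, and it can be defined path by path
through quasi-derivatives~\cite{SS}.  We denote its real normalized
eigenfunctions by $\phi_1,\phi_2,\dots$.

A KAM construction needs parameters that move the frequencies.  In the work of
Kuksin~\cite{Kuksin1987,Kuksin1993} and Wayne~\cite{Wayne}, they come from the
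potential: the amplitudes are prescribed, and a torus exists for most
potentials.  Regular random potentials are already treated in this way in
\cite{Kuksin1993,Wayne}.  The potential plays the same role in the work of
Bourgain and Wang~\cite{BW} on the random lattice NLS, and of Gr\'ebert and
Thomann~\cite{GT} on the harmonic oscillator.  For a fixed equation, Kuksin and
P\"oschel~\cite{KP} used the actions as parameters, by means of a Birkhoff
normal form with nondegenerate twist.  See also Du and Yuan~\cite{DY} for a
prescribed analytic potential, and Liu and Wang~\cite{LW} for amplitude
parameters in the random lattice NLS.

Dong, Jian, and Yuan~\cite{DJY} took the second route for \eqref{eq:NLS}, and
later for the wave equation~\cite{DJYwave}.  They start from the stochastic
spectral asymptotics of~\cite{DJYspec}, and obtain nonresonance and twist from a
zero-set theorem for analytic functions on Wiener space.  They then construct a
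partial quartic Birkhoff normal form and apply P\"oschel's
theorem~\cite{Poschel}, after checking that its constants are uniform on
shrinking boxes.  We show that their result follows more simply from the first
route.

For a finite nonempty set $J=\{j_1,\dots,j_b\}\subset\N$ and $\nu>0$, write
$\Pi_\nu=[\nu,2\nu]^b$.

\begin{theorem}[Almost-sure quenched KAM tori]\label{thm:main}
Given $\rho,\kappa\in\R\setminus\{0\}$, there is one event
$\Omega_*\in\mathcal F$ of probability one with the following property.  Let
$\omega\in\Omega_*$, let $J\subset\N$ be finite and nonempty, and let
$\beta,\eps>0$ satisfy $\beta+\eps<1$.  Then there exist $\nu_0,C>0$, depending
on $(\omega,J,\beta,\eps)$, and Cantor sets $\Pi_\nu^*\subset\Pi_\nu$,
$0<\nu<\nu_0$, such that
\begin{equation}\label{eq:measure}
 \frac{\abs{\Pi_\nu\setminus\Pi_\nu^*}}{\abs{\Pi_\nu}}\le C\nu^\beta .
\end{equation}
To each $\xi\in\Pi_\nu^*$ corresponds a real-analytic embedding
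$u_\xi:\T^b\to H^1_0(0,\pi;\C)$ whose image is a linearly stable invariant torus
of \eqref{eq:NLS}, and
\begin{equation}\label{eq:deformation}
 \sup_{\theta\in\T^b}\Bigl\|u_\xi(\theta)
 -\sum_{a=1}^b\sqrt{\xi_a}\,e^{-i\theta_a}\phi_{j_a}\Bigr\|_{H^1}
 \le C\nu^{1/2+\eps}.
\end{equation}
Distinct values of $\xi$ give distinct tori.  The motion on each torus is linear
in $\theta$, with Diophantine frequencies.  Its trajectories belong to
$C(\R;H^1_0)\cap C^1(\R;H^{-1})$ and satisfy \eqref{eq:NLS} both in $H^{-1}$ and
in the equivalent mild form.
\end{theorem}

\begin{remark}[Relation to the earlier statement]
The range $\beta<1/3$ gives \cite[Theorem~1.1]{DJY}.  Linear stability has the
same meaning as in \cite{DJY,Poschel}: in suitable symplectic coordinates near
the torus, the normal variational equation is diagonal, with constant purely
imaginary coefficients.
\end{remark}

The idea of the proof is as follows.  For fixed small actions $\xi$, the
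nonlinearity is a perturbation of size $|\xi|$ of the linear equation.  Add to
the potential a polynomial $\eta_1g_1+\dots+\eta_bg_b$.  Since the functions
$\phi_n^2$ are linearly independent, the $g_a$ can be chosen so that $\eta$ moves
the $b$ tangential eigenvalues independently.  P\"oschel's theorem, on a fixed
compact set of $\eta$, then gives a torus outside a set of measure
$O(|\xi|^{1-\eps})$.  It follows that
\[
 W=\int\mathbf 1_{\{\text{no KAM torus with actions }\xi\}}\,
 |\xi|^{-b-\beta}\dd\xi
\]
is integrable in $\eta$.  Polynomial shifts preserve the null sets of Wiener
measure, so $W<\infty$ almost surely.  This single inequality gives
\eqref{eq:measure} for all small $\nu$.

The use of the path as an external parameter is raised as a possibility in
\cite[Section~6]{DJY}, where sublevel estimates and control across scales are
named as the missing ingredients.  On a finite-dimensional slice the former are
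part of P\"oschel's theorem, and the weight in $W$ provides the latter.
Measuring potentials and data together is not new.  Biasco, Corsi, Gentile, and
Procesi~\cite{BCGP} do so, also without a twist condition, for almost-periodic
solutions of NLS with a convolution potential.

The only KAM result we quote is the abstract theorem of~\cite{Poschel}, which is
also the one quoted in~\cite{DJY}.  No result of \cite{DJY,DJYspec,DJYwave} is
used.  Section~2 contains the deterministic spectral estimates, and Section~3
the almost-sure nonresonance.  Section~4 sets up the Hamiltonian and proves the
measurability needed for Tonelli's theorem.  Section~5 proves
Theorem~\ref{thm:main}, and Section~6 compares the two methods.

\section{Preliminaries}

\subsection{The operator and its high-energy spectrum}
Let $E=\{\sigma\in C([0,\pi];\R):\sigma(0)=0\}$, with the uniform norm, and let
$\mu$ be the law of $\rho B$ on $E$.  The paths that are H\"older continuous of
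exponent $1/3$ form a Borel set $E_0$ with $\mu(E_0)=1$.  For $\sigma\in E_0$,
the Dirichlet operator $A_\sigma=-\partial_x^2+\sigma'$ is the self-adjoint
operator with quadratic form
\begin{equation}\label{eq:form}
 \mathfrak a_\sigma[u]=\norm{u'}_{L^2}^2-\int_0^\pi\sigma\,(|u|^2)'\dd x,
 \qquad u\in H^1_0(0,\pi).
\end{equation}
Thus $A_\omega=A_{\rho B(\omega)}$.  This operator has compact resolvent and
coincides with the quasi-derivative realization~\cite{SS}.  In particular, an
eigenfunction $\phi$ with eigenvalue $\lambda$ and its quasi-derivative
$p=\phi'-\sigma\phi$ are $C^1$ solutions of
\begin{equation}\label{eq:system}
 \phi'=\sigma\phi+p,\qquad p'=-(\lambda+\sigma^2)\phi-\sigma p .
\end{equation}
By uniqueness for this system, the eigenvalues
$\lambda_1(\sigma)<\lambda_2(\sigma)<\cdots$ are simple.  We fix the real
$L^2$-normalized eigenfunctions by $\phi_n'(0)>0$, and put
\[
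 h^1=\Bigl\{q\in\C^\N:\norm q_1^2=\sum_{n\ge1}n^2|q_n|^2<\infty\Bigr\},
 \qquad
 \U_\sigma q=\sum_{n\ge1}q_n\phi_n(\sigma).
\]

\begin{proposition}[Deterministic spectral estimates]\label{prop:spectral}
For $\sigma\in E_0$,
\begin{equation}\label{eq:asymptotics}
 |\lambda_n(\sigma)-n^2|\le Cn^{2/3},
 \qquad
 C^{-1}\norm q_1\le\norm{\U_\sigma q}_{H^1}\le C\norm q_1,
\end{equation}
and $\U_\sigma$ maps $h^1$ onto $H^1_0$.  The constant $C$ depends only on an
upper bound $L$ for the H\"older constant of $\sigma$.  The maps
$\lambda_n:E_0\to\R$ and $\phi_n:E_0\to C[0,\pi]$ are continuous.
\end{proposition}

\begin{proof}
Extend $\sigma$ by a constant to $x>\pi$, and set $s(x)=n\int_x^{x+1/n}\sigma$.
Then $\norm{\sigma-s}_\infty\le Ln^{-1/3}$ and $\norm{s'}_\infty\le Ln^{2/3}$.
Write $\sigma=(\sigma-s)+s$ in \eqref{eq:form} and integrate the second term by
parts:
\[
 \begin{aligned}
 \bigl|\mathfrak a_\sigma[u]-\norm{u'}_{L^2}^2\bigr|
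 &\le2Ln^{-1/3}\norm{u'}_{L^2}\norm u_{L^2}+Ln^{2/3}\norm u_{L^2}^2\\
 &\le Ln^{-4/3}\norm{u'}_{L^2}^2+2Ln^{2/3}\norm u_{L^2}^2 .
 \end{aligned}
\]
If $Ln^{-4/3}\le1/2$, the min--max principle gives
$|\lambda_n-n^2|\le3Ln^{2/3}$.  Using the inequality for one such $n$, we find
$K=K(L)$ with $\mathfrak a_\sigma[u]+K\norm u_{L^2}^2\asymp\norm{u'}_{L^2}^2$.
Hence $\lambda_n+K\asymp n^2$ for all $n$.  This covers the remaining
eigenvalues, and the spectral theorem gives the assertions about $\U_\sigma$.

Since $|\mathfrak a_\sigma[u]-\mathfrak a_{\tilde\sigma}[u]|
\le2\norm{\sigma-\tilde\sigma}_\infty\norm{u'}_{L^2}^2$, the min--max principle
also shows that $\lambda_n$ is continuous.  The continuity of $\phi_n$ follows
from continuous dependence of the solution of \eqref{eq:system} with initial
value $(0,1)$.
\end{proof}

\subsection{Polynomial shifts of the potential}
For $b\ge1$ and real polynomials $g=(g_1,\dots,g_b)$, define
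\begin{equation}\label{eq:shift}
 \sigma_\eta(x)=\sigma(x)+\int_0^x\eta\cdot g(x')\dd x',\qquad\eta\in\R^b .
\end{equation}
These shifts preserve $E_0$, and $A_{\sigma_\eta}=A_\sigma+\eta\cdot g$.

\begin{proposition}[Dependence on the shift]\label{prop:shift}
Fix $\sigma\in E_0$ and $g$.  The eigenvalues $\lambda_n(\sigma_\eta)$ are smooth
in $\eta$, with
\begin{equation}\label{eq:FH}
 \partial_{\eta_a}\lambda_n=\int_0^\pi g_a\phi_n^2\dd x .
\end{equation}
In particular, they are Lipschitz in $\eta$, uniformly in $n$.  On every ball in
$\R^b$, the operators $\U_{\sigma_\eta}:h^1\to H^1_0$ and their inverses are
bounded and Lipschitz in operator norm.
\end{proposition}

\begin{proof}
The perturbation is bounded and the eigenvalues are simple.  Hence $\lambda_n$
and $\phi_n\in L^2$ are smooth in $\eta$, and first-order perturbation theory
\cite[Chapter~VII]{Kato} gives \eqref{eq:FH} and
\[
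 \partial_{\eta_a}\phi_n
 =\sum_{m\ne n}\frac{\ip{g_a\phi_n}{\phi_m}}{\lambda_n-\lambda_m}\,\phi_m .
\]
On a closed ball, \eqref{eq:asymptotics} holds uniformly, and there is $c>0$ with
$|\lambda_n-\lambda_m|\ge cm$ for all $n\ne m$.  Indeed, it suffices to take
$n=m\pm1$, and to use \eqref{eq:asymptotics} for large $m$ and continuity for the
other $m$.  By Bessel's inequality,
\[
 \norm{\partial_{\eta_a}\phi_n}_{H^1}^2
 \le C\sum_{m\ne n}\frac{m^2\abs{\ip{g_a\phi_n}{\phi_m}}^2}
                        {|\lambda_n-\lambda_m|^2}
 \le Cc^{-2}\norm{g_a}_\infty^2 .
\]
Thus $\eta\mapsto\phi_n\in H^1_0$ is Lipschitz, uniformly in $n$.  Since
$\sum|q_n|\le C\norm q_1$, the map $\eta\mapsto\U_{\sigma_\eta}$ is Lipschitz.
The inverses are uniformly bounded by \eqref{eq:asymptotics}, so they are
Lipschitz as well.
\end{proof}

\section{Nondegeneracy on Wiener space}

\subsection{Null sets and finite-dimensional slices}
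A set or function on a Polish space is \emph{universally measurable} if it is
measurable for the completion of every $\sigma$-finite Borel measure.  Preimages
of such sets under Borel maps are again universally measurable.  The following
criterion is standard; one-dimensional slices are used for a similar purpose in
\cite[Section~3]{DJY}.

\begin{lemma}[Slicing]\label{lem:slice}
Fix $g$, and let $Z\subset E$ be universally measurable.  If
$\{\eta\in\R^b:\sigma_\eta\in Z\}$ is Lebesgue null for every $\sigma\in E$, then
$\mu(Z)=0$.
\end{lemma}

\begin{proof}
By Tonelli's theorem, $\mu\{\sigma:\sigma_\eta\in Z\}=0$ for some $\eta$.  By the
Cameron--Martin theorem \cite[Section~2.4]{Bogachev}, translation by a polynomial
vanishing at $0$ preserves $\mu$-null sets.
\end{proof}

\subsection{Squared eigenfunctions and almost-sure nonresonance}
For regular potentials, the independence of the squared eigenfunctions is a
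classical fact of inverse spectral theory \cite{Borg,PT}.  The proof below is the
usual third-order equation for $\phi^2$, written with quasi-derivatives.

\begin{lemma}[Independence of the squares]\label{lem:squares}
Let $\sigma\in E_0$, and let $c\ne0$ be a finitely supported real sequence.  Then
$\int_0^\pi x^m\sum_nc_n\phi_n^2\dd x\ne0$ for some integer $m\ge0$.
\end{lemma}

\begin{proof}
Otherwise $\sum c_n\phi_n^2=0$, by the Weierstrass theorem.  Differentiate this
identity repeatedly, using \eqref{eq:system} and the identities already obtained.
The first two derivatives give
\[
 \sum c_n\phi_np_n=0,\qquad \sum c_np_n^2=S,
 \qquad\text{where } S=\sum c_n\lambda_n\phi_n^2 .
\]
The third gives
\[
 S'=\Bigl(\sum c_np_n^2\Bigr)'=-2\sum c_n\lambda_n\phi_np_n-2\sigma S=-S'.
\]
As $S(0)=0$, we conclude that $S=0$.  Iterating, $\sum c_n\lambda_n^k\phi_n^2=0$
for every $k\ge0$.  The eigenvalues are distinct, so the Vandermonde determinant
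forces $c_n\phi_n^2=0$ for all $n$, a contradiction.
\end{proof}

\begin{proposition}[Nonresonance]\label{prop:nr}
Let $E_{\mathrm{nr}}$ be the Borel set of all $\sigma\in E_0$ such that
$\sum c_n\lambda_n(\sigma)\ne0$ for every finitely supported integer sequence
$c\ne0$.  Then $\mu(E_{\mathrm{nr}})=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:squares}, $E_0\setminus E_{\mathrm{nr}}$ is the countable union
of the Borel sets
\[
 Z_{c,m}=\Bigl\{\sigma\in E_0:\ \sum c_n\lambda_n=0,\quad
 \int_0^\pi x^m\sum c_n\phi_n^2\dd x\ne0\Bigr\}.
\]
Take the single polynomial $g=x^m$.  By \eqref{eq:FH}, a slice of $Z_{c,m}$
consists of simple zeros of the smooth function
$\eta\mapsto\sum c_n\lambda_n(\sigma_\eta)$.  It is therefore countable, and
Lemma~\ref{lem:slice} applies.
\end{proof}

\section{Hamiltonian formulation at fixed actions}

\subsection{Scaled action--angle variables}
Fix $J=\{j_1,\dots,j_b\}$ and write $\N\setminus J=\{n_1<n_2<\cdots\}$.  We use
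the maximum norm on $\C^b$.  The boxes $\Pi_\nu$ with $\nu\le1/2$ all lie in
\[
 \Gamma=\{\xi\in\R^b:\ 0<|\xi|\le1,\quad\xi_a\ge|\xi|/2\text{ for all }a\}.
\]
Let $\mathcal P=\C^b\times\C^b\times h^1\times h^1$, with the sum norm.  A point
$w=(\theta,y,z,\bar z)$ is called real if $\theta$ and $y$ are real and $\bar z$
is the complex conjugate of $z$.  Set
\[
 D(s,r)=\{|\Im\theta|<s,\ |y|<r^2,\ \norm z_1+\norm{\bar z}_1<r\},
 \qquad D_1=D(1,\tfrac12),\qquad D_0=D(\tfrac12,\tfrac18).
\]
For $\xi\in\Gamma$ and $w\in D_1$, put
\begin{equation}\label{eq:action-angle}
 q_{j_a}=\Bigl(\frac{\xi_a}{|\xi|}+y_a\Bigr)^{1/2}e^{-i\theta_a},\quad
 \bar q_{j_a}=\Bigl(\frac{\xi_a}{|\xi|}+y_a\Bigr)^{1/2}e^{i\theta_a},\quad
 q_{n_r}=z_r,\quad\bar q_{n_r}=\bar z_r .
\end{equation}
With $\theta$ taken modulo $2\pi$, the map
$\mathcal A(w)=|\xi|^{1/2}\,\U_\sigma q$ is a real-analytic diffeomorphism from
the real part of $D_1$ onto an open subset of $H^1_0$.  The Liouville form and
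the symplectic form are
\[
 \chi=y\cdot\dd\theta+\frac i2\sum_r(\bar z_r\dd z_r-z_r\dd\bar z_r),
 \qquad
 \Om=-\dd\chi=i\sum_n\dd q_n\wedge\dd\bar q_n ,
\]
and $X_F$ is defined by $\Om(X_F,\cdot)=\dd F$.  After the substitution
$u=\mathcal A(w)$, equation \eqref{eq:NLS} has the Hamiltonian
$H_{\sigma,\xi}=N_\sigma+P_{\sigma,\xi}$, where
\begin{equation}\label{eq:H}
 N_\sigma=\sum_{a=1}^b\lambda_{j_a}(\sigma)y_a
          +\sum_{r\ge1}\lambda_{n_r}(\sigma)z_r\bar z_r,
 \qquad
 P_{\sigma,\xi}=\frac{\kappa|\xi|}2\int_0^\pi
          (\U_\sigma q)^2(\U_\sigma\bar q)^2\dd x .
\end{equation}
Both functions are holomorphic on $D_1$ and real at real points.  Note that
$N_\sigma$ does not depend on $\xi$.

For a vector field $X:D_1\times\Pi\to\mathcal P$ with parameter $\eta\in\Pi$, let
$\norm X^{\mathcal L}_\Pi$ be its supremum norm plus its Lipschitz constant in
$\eta$, taken uniformly on $D_1$.

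\begin{proposition}[Size of the perturbation]\label{prop:size}
Fix $\sigma\in E_0$, $g$, and a compact set $\Pi\subset\R^b$.  There is $C_1$ such
that
\[
 \bigl\|X_{P_{\sigma_\eta,\xi}}\bigr\|^{\mathcal L}_\Pi\le C_1|\xi|
 \qquad\text{for all }\xi\in\Gamma .
\]
\end{proposition}

\begin{proof}
Write $\U=\U_{\sigma_\eta}$, $u=\U q$, and $v=\U\bar q$.  In the variables
$(q,\bar q)$ the vector field is $|\xi|(V,\bar V)$, where
\[
 V=-i\kappa\,\U^{-1}(u^2v),\qquad\bar V=i\kappa\,\U^{-1}(uv^2).
\]
Since $H^1_0$ is an algebra, Proposition~\ref{prop:shift} shows that $V$ and
$\bar V$ are $h^1$-valued cubic polynomials which are bounded, and Lipschitz in
$\eta$, uniformly on bounded sets.  The change \eqref{eq:action-angle} does not
involve $\eta$.  It leaves the normal components unchanged, and the $\theta_a$-
and $y_a$-components of $(V,\bar V)$ are
\[
 \frac i2\Bigl(\frac{V_{j_a}}{q_{j_a}}-\frac{\bar V_{j_a}}{\bar q_{j_a}}\Bigr)
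 \qquad\text{and}\qquad
 \bar q_{j_a}V_{j_a}+q_{j_a}\bar V_{j_a}.
\]
On $D_1$ we have $\frac14\le\bigl|\xi_a/|\xi|+y_a\bigr|\le\frac54$.  Hence
$q_{j_a}$, $\bar q_{j_a}$, and their reciprocals are bounded uniformly in $\xi$.
\end{proof}

\subsection{Normalizing maps and measurability}
Let $\mathfrak F$ be the set of holomorphic maps $\Phi:D_0\to\mathcal P$ with the
following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Phi$ sends real points to real points, and $\Phi-\Id$ is $2\pi$-periodic
in $\theta$ and bounded by $10^{-3}$.
\item $\Phi$ is exact symplectic: $\int_{\Phi\circ\gamma}\chi=\int_\gamma\chi$ for
every smooth path $\gamma$ in $D_0$ that is closed when $\theta$ is taken modulo
$2\pi$.
\end{enumerate}
Such a map sends $D_0$ into $D_1$ and preserves $\Om$.  By Cauchy's estimate,
$\norm{\Phi'-\Id}<1/2$ within distance $1/128$ of $\T^b\times\{0\}$, so $\Phi$ is
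a change of coordinates near this torus.

We call a Hamiltonian $H$ on $D_1$ \emph{$\delta$-normalizable} if there are
$\Phi\in\mathfrak F$, $e\in\R$, $\varpi^*\in\R^b$, $\Lambda^*\in\R^\N$, and
$K\in\N$ such that, for all $w\in D_0$, $r\ge1$, and $0\ne k\in\Z^b$,
\begin{gather}
 \norm{\Phi(w)-w}\le\delta,\qquad
 |\Lambda_r^*|\le Kr^2,\qquad
 |k\cdot\varpi^*|\ge K^{-1}|k|^{-K},\label{eq:normal1}\\
 \Bigl|H(\Phi(w))-e-\varpi^*\cdot y-\sum_r\Lambda_r^*z_r\bar z_r\Bigr|
 \le K\bigl(|y|^{1/2}+\norm z_1+\norm{\bar z}_1\bigr)^3 .\label{eq:normal2}
\end{gather}
This is the usual conclusion of a KAM iteration.  For $\eps>0$, the set of bad
pairs is
\[
 \mathcal B_\eps=\{(\sigma,\xi)\in E_0\times\Gamma:\
 H_{\sigma,\xi}\text{ is not $|\xi|^\eps$-normalizable}\}.
\]
Its definition does not refer to any choice of KAM parameters.

\begin{lemma}[Measurability]\label{lem:measurable}
The set $\mathcal B_\eps$ is universally measurable in $E\times\R^b$.
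\end{lemma}

\begin{proof}
Let $Q$ be a countable dense subset of $D_0$.  Suppose that a sequence in
$\mathfrak F$ converges at every point of $Q$.  By Cauchy's estimates, it
converges uniformly on compact sets to a holomorphic map, and its differentials
are locally bounded and converge strongly.  Properties (i) and (ii) pass to the
limit.  Thus restriction to $Q$ identifies $\mathfrak F$ with a closed subset of
the Polish space $\mathcal P^Q$.

The function $(\sigma,\xi,w)\mapsto H_{\sigma,\xi}(w)$ is Borel.  Indeed, it is
the pointwise limit of its truncations to finitely many modes, and these are
continuous by Proposition~\ref{prop:spectral}.  It suffices to impose
\eqref{eq:normal1} and \eqref{eq:normal2} for $w\in Q$.  Hence the tuples
$(\sigma,\xi,\Phi,e,\varpi^*,\Lambda^*,K)$ that satisfy them, with
$H=H_{\sigma,\xi}$ and $\delta=|\xi|^\eps$, form a Borel subset of a product of
Polish spaces.  A projection of such a set is universally measurable, by a
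theorem of Lusin \cite[Theorem~21.10]{Kechris}.  The projection to $(\sigma,\xi)$
is $(E_0\times\Gamma)\setminus\mathcal B_\eps$.
\end{proof}

\section{KAM construction}

\subsection{An abstract KAM theorem}
Consider a family
\[
 N=\varpi(\eta)\cdot y+\sum_{r\ge1}\Lambda_r(\eta)z_r\bar z_r,\qquad\eta\in\Pi,
\]
with real frequencies, over a compact set $\Pi\subset\R^b$ of positive measure.
Let $\mathcal Z$ be the set of pairs $(k,l)\ne0$, where $k\in\Z^b$ and $l$ is an
integer sequence with $\sum|l_r|\le2$.  Put
$f_{k,l}=k\cdot\varpi+l\cdot\Lambda$.

\begin{theorem}[P\"oschel]\label{thm:KAM}
Suppose that the frequencies satisfy the following conditions.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item The map $\varpi$ is bi-Lipschitz from $\Pi$ onto its image.  For
$(k,l)\in\mathcal Z$, the zero set of $f_{k,l}$ in $\Pi$ is null, and it is empty
if $k=0$.
\item The map $\eta\mapsto\bigl(r^{-2/3}(\Lambda_r(\eta)-(r+b)^2)\bigr)_{r\ge1}$
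is Lipschitz from $\Pi$ to $\ell^\infty$.
\end{enumerate}
Then there are constants $c,\alpha_0>0$ and a finite set
$\mathcal X\subset\mathcal Z$, depending only on $N$ and $\Pi$, with the following
property.  Let $P$ be holomorphic on $D_1$, $2\pi$-periodic in $\theta$, real at
real points, and Lipschitz in $\eta$.  Assume that $X_P:D_1\to\mathcal P$ is
holomorphic and that
\[
 0<\alpha\le\alpha_0,\qquad
 \delta:=c\,\alpha^{-1}\norm{X_P}^{\mathcal L}_\Pi\le1 .
\]
Then there is a set $\mathcal R\subset\Pi$ with $|\mathcal R|\le c\alpha$ such
that $N+P$ is $\delta$-normalizable at every $\eta\in\Pi\setminus\mathcal R$ for
which
\begin{equation}\label{eq:exceptional}
 |f_{k,l}(\eta)|\ge c\alpha\qquad\text{for all }(k,l)\in\mathcal X .
\end{equation}
\end{theorem}

This is \cite[Theorems~A and~B, Corollary~C]{Poschel}, for frequencies of growth
exponent $2$ with tails of exponent $2/3$, and for vector fields of order zero on
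$h^1$.  Theorem~A removes a union of resonance zones.  Theorem~B bounds the
measure of the zones with labels outside $\mathcal X$, whose union is
$\mathcal R$.  Under the smallness condition of Corollary~C, the labels in
$\mathcal X$ are tested only on the unperturbed frequencies, which gives
\eqref{eq:exceptional}.

The statement of Theorem~A displays only the restriction of $\Phi$ to the torus.
The full map and the normal form \eqref{eq:normal2}, from which linear stability
is deduced there, come from its proof in \cite[Section~4]{Poschel}; compare the
formulation in \cite[Section~2.2]{GT}.  The map is a limit of compositions of
time-one Hamiltonian flows, and is therefore exact.  These flows are polynomials
of degree at most two in $(y,z,\bar z)$, so the bounds on their coefficients
control $\Phi-\Id$ on all of $D_0$.

\subsection{Integration over the actions and proof}
Let $\beta,\eps>0$ with $\beta+\eps<1$, and define
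\begin{equation}\label{eq:W}
 W(\sigma)=W_{J,\beta,\eps}(\sigma)
 =\int_\Gamma\mathbf 1_{\mathcal B_\eps}(\sigma,\xi)\,|\xi|^{-b-\beta}\dd\xi .
\end{equation}
This function is universally measurable, by Lemma~\ref{lem:measurable} and
Tonelli's theorem for completed product measures.

\begin{proposition}[Almost-sure integrability]\label{prop:W}
One has $W(\sigma)<\infty$ for $\mu$-almost every $\sigma$.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1: reduction to a compact set of shifts.}
For a $b$-tuple $g$ of monomials $x^m$, let
\[
 Z_g=\Bigl\{\sigma\in E_{\mathrm{nr}}:\ W(\sigma)=\infty,\quad
 \det\Bigl(\int_0^\pi g_a\phi_{j_{a'}}^2\dd x\Bigr)_{a,a'}\ne0\Bigr\}.
\]
By Lemma~\ref{lem:squares}, the matrix $(\int x^m\phi_j^2\dd x)_{m\ge0,\,j\in J}$
always has rank $b$.  Hence the countably many sets $Z_g$ cover
$E_{\mathrm{nr}}\cap\{W=\infty\}$.  By Proposition~\ref{prop:nr} and
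Lemma~\ref{lem:slice}, it suffices to show that every slice
$\{\eta:\sigma_\eta\in Z_g\}$ is null.

Suppose that one slice has positive measure, and put
\[
 \varpi(\eta)=(\lambda_{j_a}(\sigma_\eta))_{a=1}^b,\qquad
 \Lambda_r(\eta)=\lambda_{n_r}(\sigma_\eta).
\]
By \eqref{eq:FH} and the inverse function theorem, $\varpi$ is bi-Lipschitz near
each point of the slice.  The slice therefore contains a compact set $\Pi$ of
positive measure on which $\varpi$ is bi-Lipschitz.

\medskip
\noindent\textit{Step 2: the KAM theorem at fixed actions.}
For $\eta\in\Pi$ we have $\sigma_\eta\in E_{\mathrm{nr}}$, so no $f_{k,l}$
vanishes on $\Pi$.  This gives (P1).  Since $n_r=r+b$ for large $r$, (P2) follows
from \eqref{eq:asymptotics} and \eqref{eq:FH}.  The resulting $c$, $\alpha_0$,
and $\mathcal X$ do not depend on $\xi$.  Moreover, $\mathcal X$ is finite and
$\Pi$ is compact, so \eqref{eq:exceptional} holds on all of $\Pi$ when $\alpha$
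is small.

For small $\xi\in\Gamma$, apply Theorem~\ref{thm:KAM} with
\[
 P=P_{\sigma_\eta,\xi},\qquad\alpha=cC_1|\xi|^{1-\eps}.
\]
Proposition~\ref{prop:size} gives $\delta\le|\xi|^\eps$, and therefore
\begin{equation}\label{eq:bad-shifts}
 \abs{\{\eta\in\Pi:(\sigma_\eta,\xi)\in\mathcal B_\eps\}}\le C_2|\xi|^{1-\eps}.
\end{equation}
After enlarging $C_2$, this holds for all $\xi\in\Gamma$, because the left side
is at most $|\Pi|$.

\medskip
\noindent\textit{Step 3: exchange of the integrals.}
By Lemma~\ref{lem:measurable}, Tonelli's theorem, and \eqref{eq:bad-shifts},
\[
 \int_\Pi W(\sigma_\eta)\dd\eta
 \le C_2\int_{|\xi|\le1}|\xi|^{(1-\beta-\eps)-b}\dd\xi<\infty .
\]
But $|\Pi|>0$ and $W(\sigma_\eta)=\infty$ on $\Pi$.  This contradiction proves
the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textit{Step 1: the event and the Cantor sets.}
Increasing $\beta$ and $\eps$ strengthens the conclusion, so we may take them
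rational.  By Proposition~\ref{prop:W}, there is a Borel set $E_*\subset E_0$ of
full measure on which all the countably many functions $W_{J,\beta,\eps}$ are
finite.  Let $\Omega_*=\{\rho B\in E_*\}$.  Fix $\omega\in\Omega_*$ and put
$\sigma=\rho B(\omega)$.

Since $|\xi|\le2\nu$ on $\Pi_\nu$, definition \eqref{eq:W} gives
\[
 \abs{\{\xi\in\Pi_\nu:(\sigma,\xi)\in\mathcal B_\eps\}}
 \le(2\nu)^{b+\beta}W(\sigma),\qquad0<\nu\le\tfrac12 .
\]
Remove from $\Pi_\nu$ these points and all points with a rational coordinate.
Choose a compact subset of the remainder, losing measure at most $\nu^{b+\beta}$,
and let $\Pi_\nu^*$ be its perfect kernel, which differs from it by a countable
set.  Then \eqref{eq:measure} holds with $C=2^{b+\beta}W(\sigma)+1$.  When
$C\nu^\beta<1$, the set $\Pi_\nu^*$ is nonempty, compact, perfect, and totally
disconnected.

\medskip
\noindent\textit{Step 2: the tori.}
Let $\xi\in\Pi_\nu^*$.  Take $\Phi$, $\varpi^*$, and $\Lambda^*$ as in
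\eqref{eq:normal1} and \eqref{eq:normal2}, for $H=H_{\sigma,\xi}$ and
$\delta=|\xi|^\eps$.  The map
\[
 u_\xi(\theta)=\mathcal A\bigl(\Phi(\theta,0,0,0)\bigr)
\]
is a real-analytic embedding.  The linear torus in \eqref{eq:deformation} is
$\mathcal A(\theta,0,0,0)$, and $\mathcal A$ has Lipschitz constant
$O(|\xi|^{1/2})$.  This proves \eqref{eq:deformation}.

By \eqref{eq:normal2}, the curves $w(t)=(\theta_0+\varpi^*t,0,0,0)$ satisfy
$\Om(\dot w,\cdot)=\dd(H\circ\Phi)(w)$.  The normal variational equation along
them is $i\dot z_r=\Lambda_r^*z_r$, with real $\Lambda_r^*$, which is the
asserted linear stability.  Since $\Phi$ is symplectic and $\Phi'(w)$ is
invertible, the curve $\Phi(w(t))$ satisfies the same identity with $H$ in place
of $H\circ\Phi$.

Evaluate that identity on $\partial/\partial\bar q_n$.  For
$u(t)=u_\xi(\theta_0+\varpi^*t)$, which lies in $C^1(\R;H^1_0)$, we obtain
\[
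 i\frac{\mathrm d}{\mathrm dt}\ip u{\phi_n}
 =\lambda_n\ip u{\phi_n}+\kappa\ip{|u|^2u}{\phi_n},\qquad n\ge1 .
\]
The span of the $\phi_n$ is dense in $H^1_0$, and $A_\omega:H^1_0\to H^{-1}$ is
bounded.  For $u\in C(\R;H^1_0)$, this system is therefore equivalent to
\eqref{eq:NLS} in $H^{-1}$.  By variation of constants in each coordinate, it is
also equivalent to the mild form
\[
 u(t)=e^{-itA_\omega}u(0)
 -i\kappa\int_0^te^{-i(t-s)A_\omega}|u(s)|^2u(s)\dd s .
\]

\medskip
\noindent\textit{Step 3: the torus determines $\xi$.}
By \eqref{eq:action-angle}, the map $\mathcal A$ pulls the one-form
$\Im\int_0^\pi u\,\overline{\mathrm du}\dd x$ back to
$\xi\cdot\dd\theta+|\xi|\chi$.  By exactness of $\Phi$, the integral of $\chi$
over any loop in $\Phi(\T^b\times\{0\})$ is zero.  Hence the integral of this
one-form over a loop in $u_\xi(\T^b)$ equals $2\pi\,\xi\cdot k$, where $-k_a$ is
the winding number of $\ip u{\phi_{j_a}}$ along the loop.  Every $k\in\Z^b$
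occurs, because $\Phi-\Id$ is periodic.  Thus $\xi$ can be read off from the set
$u_\xi(\T^b)$.
\end{proof}

\section{Discussion}

\paragraph{The exponent and the nonlinearity.}
In~\cite{DJY}, the restriction $\beta<1/3$ comes from balancing the unnormalized
quartic terms against the sixth-order remainder.  Here the whole nonlinearity is
the perturbation, and the range $\beta<1$ reflects its size $O(|\xi|)$ in
Proposition~\ref{prop:size}.  No nondegeneracy of the nonlinearity is used, not
even the assumption $\kappa\ne0$.

\paragraph{What the normal form adds.}
The proof in~\cite{DJY} gives some information beyond the statement of its main
theorem.  It describes the good event by explicit spectral conditions, identifies
the frequencies to first order in $\xi$, and yields Lipschitz dependence of the
tori on $\xi$.  We do not recover these by-products.  Our event is defined by the
finiteness of the integrals \eqref{eq:W}, and our tori are labeled by their action
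integrals.  In both proofs, the constants $C$ and $\nu_0$ depend on the path and
on $J$.

\end{document}
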